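\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}[prop]{Lemma}
\newtheorem{theoreme}[prop]{Theorem}
\newtheorem{corollaire}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}

\newcommand\rset{\mathbb R}
\newcommand\qset{\mathbb Q}
\newcommand\zset{\mathbb Z}
\newcommand\un{\mathbf 1}
\newcommand\calk{\mathcal K}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The similarity ratio of a reptile simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a $d$-dimensional simplex can be dissected into $k$ congruent
simplices similar to it, then $k^{2/d}$ is an integer. In every odd dimension,
$k$ is therefore a $d$-th power, as conjectured by Matou\v sek and Safernov\'a.
The alcove of type $F_4$ shows that their conjecture fails for $d=4$. The proof
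extends Righi's computation of the volumes of the faces of alcoves to arbitrary
dissections.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a simplex of dimension $d\geqslant 2$ in $\rset^d$ and let
$k\geqslant 2$. One says that $T$ is a \emph{$k$-reptile} if it is the union of
$k$ congruent simplices which are similar to $T$ and have disjoint interiors.
Mirror images are allowed, and the pieces need not meet face to face. The ratio
between $T$ and each piece is
$$
\lambda=k^{1/d}.
$$
If $T$ is the fundamental alcove of an irreducible root system of rank $d$, then
$mT$ is a union of $m^d$ alcoves. Hence $m^d$-reptile simplices exist for all $d$
and all $m\geqslant 2$. We are interested in the other values of $k$.

For triangles, the answer was given by Snover, Waiveris and Williams \cite{SWW}:
$k$ is a square, three times a square, or a sum of two squares. In higher
dimension the question arose from a problem on the marking of Internet packets
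\cite{AEM}, where one would like $k$ to be small. Matou\v sek \cite{Ma} showed
that $k\neq 2$ when $d\geqslant 3$. Matou\v sek and Safernov\'a \cite{MS} showed
that $k$ is a cube when $d=3$, and they conjectured that $k$ is a $d$-th power for
every $d\geqslant 3$ \cite[Conjecture 1.2]{MS}. Kyn\v cl and Pat\'akov\'a
\cite{KP} proved that $k$ is a square when $d=4$. To our knowledge, no
restriction other than $k\neq 2$ has been published for $d\geqslant 5$.

Our main result holds in all dimensions.

\begin{theoreme}\label{main}
If there exists a $k$-reptile simplex of dimension $d$, then $k^{2/d}$ is an
integer.
\end{theoreme}

Since $\lambda=k/\lambda^{d-1}$, the algebraic integer $\lambda$ is then rational
whenever $d$ is odd. This gives:

\begin{corollaire}\label{cormain}
{\rm(a)} If $d$ is odd, a $k$-reptile simplex of dimension $d$ exists if and only
if $k=m^d$ for some integer $m\geqslant 2$.

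{\rm(b)} If $d$ is even, such a simplex can exist only if $k=n^{d/2}$ for some
integer $n\geqslant 2$. In particular $k\geqslant 2^{d/2}$.
\end{corollaire}

Thus the conjecture is true in every odd dimension, and the least possible $k$
grows exponentially with $d$. The theorems of \cite{MS} and \cite{KP} are the
cases $d=3$ and $d=4$. In even dimension the conjecture is not true as stated:
the alcove of type $F_4$ is a $4$-reptile, so the bound in (b) is attained for
$d=4$. This dissection is not new. It corresponds to a reflection subgroup of
index $4$ listed by Felikson and Tumarkin \cite[Section 4.1]{FT}, but it does not
seem to have been connected with the conjecture. We do not determine which
non-square values of $n$ occur in even dimension.

The starting point of the proof is \cite[Section 4]{Ri}. In order to count the
abelian ideals of a parabolic subalgebra, Righi tiles each face of the doubled
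fundamental alcove by faces of alcoves. She shows that the volumes of two
conjugate faces are in the ratio of the corresponding products of coefficients of
the highest root. We apply the same count to an arbitrary reptile simplex, with
the volumes of the facets in place of these coefficients. It shows that the tile
sitting in a suitable corner of $T$ permutes the facets and multiplies their
volumes by rational multiples of $\lambda^{-1}$. If $\lambda^2$ is irrational, we
deduce that there is only one such corner. All the solid angles of $T$ are then
multiples of a single one, and a Galois argument gives a contradiction.

Two ideas are borrowed from the literature on tilings. The use of indivisible
angles, to make $\lambda$ an eigenvalue of an integer matrix indexed by edges, is
due to \cite{MS} and was developed in \cite{KP}. The use of Galois conjugation
goes back to Laczkovich \cite{La}.

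Section 2 contains the facts we need on faces of simplices. In section 3, we
introduce the recurrent faces of a dissection and study their volumes and angles.
Section 4 is a piece of linear algebra on simplices with two symmetric corners.
Theorem \ref{main} is proved in section 5. In section 6, we return to alcoves and
discuss the even dimensions.

\section{Generalities on the faces of a simplex}

Set $N=\{0,1,\dots,d\}$ and let $v_i$, $i\in N$, be the vertices of $T$. Denote by
$F_i$ the facet opposite to $v_i$, by $A_i$ its $(d-1)$-volume and by $u_i$ its
inner unit normal. The Gram matrix $G=((u_i,u_j))_{i,j\in N}$ has off-diagonal
entries $-\cos\theta_{ij}$, where the $\theta_{ij}$ are the dihedral angles of
$T$.

Let $V$ be the volume of $T$. The $i$-th barycentric coordinate has gradient
$A_iu_i/(dV)$. It follows that
\begin{equation}\label{minkowski}
\sum_{i\in N}A_iu_i=0 .
\end{equation}
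Up to a scalar, this is the only linear relation between the $u_i$. In particular,
the kernel of $G$ is spanned by $(A_i)_{i\in N}$.

For $I\subsetneq N$, set $F_I=\bigcap_{i\in I}F_i$, with $F_\emptyset=T$. This is
a face of dimension $d-\sharp I$, and it contains $v_x$ if and only if
$x\notin I$. We write $\Vol(F)$ for the volume of a face $F$ in its own dimension,
a point having volume $1$.

\begin{prop}\label{volume}
Let $I,J\subsetneq N$ and let $\pi:I\to J$ be a bijection such that
$(u_{\pi(i)},u_{\pi(j)})=(u_i,u_j)$ for all $i,j\in I$. Then
$$
\frac{\Vol(F_J)}{\Vol(F_I)}=\prod_{i\in I}\frac{A_{\pi(i)}}{A_i}.
$$
\end{prop}

\begin{proof}
Set $r=\sharp I$ and let $G_I$ be the principal submatrix of $G$ indexed by $I$.
The barycentric coordinates indexed by $I$ define an affine map
$\rset^d\to\rset^I$ with Jacobian $\sqrt{\det G_I}\,\prod_{i\in I}(A_i/dV)$. Its
fibre in $T$ over $(s_i)_{i\in I}$ is similar to $F_I$, with ratio $1-\sum s_i$.
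The integral of $(1-\sum s_i)^{d-r}$ over the standard simplex of $\rset^I$ is
$(d-r)!/d!$. By Fubini's theorem,
$$
\Vol(F_I)=\frac{d!}{(d-r)!}\,V\sqrt{\det G_I}\,\prod_{i\in I}\frac{A_i}{dV}.
$$
The result follows since $\det G_I=\det G_J$.
\end{proof}

For a fundamental alcove, $A_i$ is proportional to $n_i\|\alpha_i\|$, where the
$\alpha_i$ are the affine simple roots and the $n_i$ their marks. We then recover
\cite[Proposition 4.5]{Ri}.

The \emph{solid angle} $\omega(F)$ of a face $F$ is the proportion occupied by $T$
in a small ball centred at a point of the relative interior of $F$. Thus
$$
\omega(T)=1,\qquad \omega(F_{\{i,j\}})=\frac{\theta_{ij}}{2\pi}.
$$

\section{Recurrent faces of a dissection}

From now on, $T$ is a $k$-reptile. We fix similarities $f_1,\dots,f_k$ of ratio
$1/\lambda$ such that the \emph{tiles} $f_t(T)$ have disjoint interiors and cover
$T$. The images of $T$ under the compositions of $n$ of these maps form a
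dissection of $T$, whose pieces are the tiles \emph{of level $n$}. The
intersection of a tile with a face of $T$ is a face of that tile, or is empty.

For two faces $F,F'$ of $T$ of the same dimension, we write $F\to F'$ if
$f_t(F')\subset F$ for some $t$, and we call $F'$ a \emph{successor} of $F$. Every
face $F$ has a successor, since the tiles meeting $F$ in a lower dimension cannot
cover it.

Suppose that $F=F_I$, $F'=F_J$ and $f_t(F')\subset F$, with $\sharp I=\sharp J$.
At a point $z$ of the relative interior of $f_t(F')$, the tangent cone of the tile
is contained in that of $T$. Hence
$$
\omega(F')\leqslant\omega(F).
$$
If equality holds, the two cones coincide. In that case the tile contains a
neighbourhood of $z$ in $T$, so $z$ belongs to no other tile. Moreover, there are
a bijection $\pi:I\to J$ and an orthogonal map $R$, the inverse of the linear part
of $\lambda f_t$, such that
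\begin{equation}\label{match}
f_t(F_{\pi(i)})\subset F_i,\qquad Ru_i=u_{\pi(i)}\qquad(i\in I).
\end{equation}

\begin{definition}
A face $F$ is {\bf recurrent} if, from every face that can be reached from $F$ by
following arrows, one can reach $F$ again. The faces that can be reached from $F$
then form the {\bf class} of $F$.
\end{definition}

From any face one can reach a recurrent face. The successors of a recurrent face
are recurrent, and $\omega$ is constant on each class. The simplex $T$ itself is
recurrent.

\begin{prop}\label{perron}
Let $F$ be a recurrent face of dimension $j$ and let $F\to F'$. Then
$\Vol(F')/\Vol(F)\in\lambda^j\qset$.
\end{prop}

\begin{proof}
For $E,E'$ in the class of $F$, let $M_{E,E'}$ be the number of $t$ such that
$f_t(E')\subset E$. The pieces $f_t(E')$ obtained in this way cover $E$. Their
relative interiors are disjoint, because $\omega$ is constant on the class. Set
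$\nu=\lambda^j$ and $b_E=\Vol(E)/\Vol(F)$. Then
$$
\nu\, b_E=\sum_{E'}M_{E,E'}\,b_{E'} .
$$
The integer matrix $M$ is nonnegative and irreducible. By the Perron--Frobenius
theorem, $\nu$ is a simple eigenvalue of $M$, and it has a positive left
eigenvector. As $b_F=1$, the entries of $b$ lie in $\qset(\nu)$.

Let $\sigma$ be an embedding of $\qset(\nu)$ in $\mathbb C$. We have
$|\sigma(\nu)|=\nu$ since $\nu^d\in\qset$, and so
$$
\nu\,|\sigma(b_E)|\leqslant\sum_{E'}M_{E,E'}\,|\sigma(b_{E'})|
$$
for all $E$. Pairing with the left eigenvector, we see that all these inequalities
are equalities. Therefore $|\sigma(b_E)|=b_E$ for all $E$, and $\sigma(b_{E'})$
has the same argument as $\sigma(\nu b_E)$ whenever $M_{E,E'}>0$. Thus every
$\sigma$ fixes $b_{F'}/\nu$, and this number is rational.
\end{proof}

\begin{prop}\label{flag}
There exist distinct indices $i_1,\dots,i_d\in N$ such that the face
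$F_{\{i_1,\dots,i_m\}}$ is recurrent for every $m\leqslant d$.
\end{prop}

\begin{proof}
Consider a chain of faces $E_0\supset E_1\supset\dots\supset E_m$, where $E_s$ has
codimension $s$. Call a tile $f_t(T)$ \emph{adapted} if it meets each $E_s$ in a
face $f_t(E'_s)$ of the same dimension as $E_s$. We then call
$E'_0\supset\dots\supset E'_m$ a successor of the chain.

The adapted tiles cover $E_m$. Indeed, by induction, the tiles adapted to
$E_0\supset\dots\supset E_{m-1}$ cover $E_m$. Those which meet $E_m$ in a lower
dimension cover a nowhere dense subset of it, and the union of the others is
closed.

Suppose now that $E_0,\dots,E_{m-1}$ are recurrent, and let $E_m$ be any facet of
$E_{m-1}$. In all the chains that can be reached from this one, the first $m$
members are recurrent. We replace our chain by one of them for which $\omega(E_m)$
is minimal. Then the last member has the same solid angle in all the chains that
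can be reached from it.

Let $E_m\to E'$, with $f_t(E')\subset E_m$. A generic point $z$ of $f_t(E')$ lies
in the relative interior of the face $f_{t'}(E'_m)$ of some adapted tile. As
$\omega(E'_m)=\omega(E_m)$, the point $z$ belongs to no other tile. Hence $t'=t$
and $E'=E'_m$. So every successor of $E_m$ is the last member of a successor of
the chain. By iteration, every face that can be reached from $E_m$ is the last
member of a chain that can be reached from ours. One of these faces is recurrent,
and this gives a chain of $m+1$ recurrent faces. The result follows by induction
on $m$.
\end{proof}

The next proposition shows that the recurrent vertices control all the angles of
$T$.

\begin{prop}\label{angles}
For every face $F$ of $T$, including $T$ itself, $\omega(F)$ is a sum of solid
angles of recurrent vertices, with repetitions allowed.
\end{prop}

\begin{proof}
We proceed by induction on $\omega(F)$, which takes finitely many values. For $n$
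large, a tile of level $n$ containing the barycentre of $F$ meets $F$ only in its
relative interior. So some point $z$ of the relative interior of $F$ is a vertex
of a tile, say $z=f(v)$, where $f$ is a composition of the $f_t$ and $v$ is a
vertex of $T$. One can reach a recurrent vertex from $v$. After increasing the
level, we may therefore assume that $v$ is recurrent.

Each tile $g(T)$ of this level which contains $z$ contains it in the relative
interior of one of its faces $g(F_g)$. We have $\omega(F)=\sum_g\omega(F_g)$. One
term of this sum is $\omega(v)$. The other terms, if there are any, are smaller
than $\omega(F)$, and the induction hypothesis applies to them.
\end{proof}

\begin{corollaire}\label{onevertex}
If $T$ has only one recurrent vertex, then its dihedral angles are rational
multiples of $\pi$, and $\lambda^2\in\qset$.
\end{corollaire}

\begin{proof}
By proposition \ref{angles}, the numbers $1=\omega(T)$ and $\theta_{ij}/2\pi$ are
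integer multiples of the solid angle of this vertex. This proves the first
assertion. The entries of $G$ then lie in a totally real number field $K$. The
kernel of $G$ is a line defined over $K$, so all the ratios $A_i/A_j$ lie in $K$.

By proposition \ref{perron} applied to a recurrent facet, we have
$\lambda^{d-1}\in K$. Hence $\lambda=k/\lambda^{d-1}\in K$. The conjugates of
$\lambda$ are thus real, and they have modulus $\lambda$. They are therefore equal
to $\pm\lambda$, and $\lambda^2\in\qset$.
\end{proof}

\section{Simplices with two symmetric corners}

This section does not involve the dissection. We assume that $\lambda^2\notin\qset$,
and we denote by $h$ the least positive integer such that $\lambda^h\in\qset$.
Thus $h\geqslant 3$. The elements of $\zset/h\zset$ will be called \emph{colours}.

\begin{prop}\label{twocorners}
There do not exist a finite set $\Omega$ with two distinct elements $x,y$, a map
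$c:\Omega\to\zset/h\zset$, and data as follows.

{\rm(a)} Positive numbers $A_i$, $i\in\Omega$, such that
$A_i/A_x\in\lambda^{-c(i)}\qset$, with $c(x)=c(y)=0$.

{\rm(b)} Vectors $u_i$, $i\in\Omega$, which span a Euclidean space $E$ and whose
only linear relation, up to a scalar, is $\sum A_iu_i=0$.

{\rm(c)} Permutations $p$ of $\Omega\setminus\{x\}$ and $q$ of
$\Omega\setminus\{y\}$ which both add $1$ to the colour $c$, and such that the
graph on $\Omega$ with edges $\{i,p(i)\}$ and $\{i,q(i)\}$ is connected.

{\rm(d)} Orthogonal maps $R_x,R_y$ of $E$ such that $R_xu_i=u_{p(i)}$ for
$i\neq x$, and $R_yu_i=u_{q(i)}$ for $i\neq y$.
\end{prop}

Suppose that such data are given. Let $S$ be the set obtained from $\Omega$ by
identifying $x$ and $y$ to a single element $*$, of colour $0$. We identify both
$\Omega\setminus\{x\}$ and $\Omega\setminus\{y\}$ with $S$. Then $p$ and $q$ are
permutations of $S$, and they generate a transitive group. We use the same letters
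for their permutation matrices.

Endow $\rset^S$ with the standard scalar product $\langle\,,\rangle$. Let
$\varepsilon$ be the basis vector indexed by $*$, and let $\un=(1,\dots,1)$. For
$\xi\in\rset^S$ and a colour $b$, let $\xi_b$ be the vector which agrees with $\xi$
on the elements of colour $b$ and vanishes elsewhere. We say that $\xi$ has colour
$b$ if $\xi=\xi_b$.

The families $(u_i)_{i\neq x}$ and $(u_i)_{i\neq y}$ are two bases of $E$, indexed
by $S$. Let $G_x$ and $G_y$ be their Gram matrices. By (d), $G_x$ commutes with
$p$ and $G_y$ commutes with $q$. These two symmetric matrices agree outside the
row and the column of $*$, so there is $\delta\in\rset^S$ such that
\begin{equation}\label{defect}
G_x-G_y=\delta\varepsilon^T+\varepsilon\delta^T .
\end{equation}
The two Gram matrices need not differ by a permutation of the indices. The
following lemma provides a linear substitute for such a permutation.

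\begin{lemme}\label{J}
There exists an orthogonal matrix $J$ on $\rset^S$, with rational entries, which
preserves the colours and satisfies $J\un=\un$ and $J^TG_yJ=G_x$.
\end{lemme}

\begin{proof}
For a colour $b$, a \emph{$b$-pair} is a pair $(\alpha,\beta)$ of vectors of
$\rset^S$ such that $p\alpha=\alpha$, $q\beta=\beta$, and $\alpha-\beta$ has colour
$b$. Set $\calk=\ker(p-1)+\ker(q-1)$, and let $\calk_b$ be the space of vectors of
colour $b$ in $\calk$. It consists of the differences $\alpha-\beta$ of the
$b$-pairs.

\medskip
\underline{Step 1}: Let $(\alpha,\beta)$ be a $b$-pair and $(\alpha',\beta')$ a
$b'$-pair. The numbers $\langle\alpha_s,\alpha'_s\rangle$ and
$\langle\beta_s,\beta'_s\rangle$ do not depend on the colour $s$. They are equal
when $s\notin\{b,b'\}$, and such an $s$ exists since $h\geqslant 3$. Hence
\begin{equation}\label{pairs}
\langle\alpha_s,\alpha'_s\rangle=\langle\beta_s,\beta'_s\rangle
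\quad\mbox{for all }s.
\end{equation}
If $b\neq b'$, then $\alpha'_b=\beta'_b$, and \eqref{pairs} with $s=b$ gives
$\langle\alpha-\beta,\alpha'\rangle=0$. In other words,
\begin{equation}\label{orth}
\alpha'\perp\calk_b\quad\mbox{for every $b'$-pair $(\alpha',\beta')$ and every }
b\neq b'.
\end{equation}

\medskip
\underline{Step 2}: We show that $\delta_b\in\calk_b$ for every $b$. The vectors
$$
\alpha=\sum_s(G_x\un_{s-b})_s,\qquad \beta=\sum_s(G_y\un_{s-b})_s
$$
are fixed by $p$ and $q$ respectively. By \eqref{defect},
$$
\alpha-\beta=\delta_b+\langle\delta,\un_{-b}\rangle\,\varepsilon .
$$
The number $\langle\alpha-\beta,\un_s\rangle$ does not depend on $s$, and it
vanishes for $s\notin\{0,b\}$. For $s=0$, it equals $\langle\delta,\un_{-b}\rangle$
if $b\neq 0$, and twice this number if $b=0$. Thus
$\langle\delta,\un_{-b}\rangle=0$ and $\delta_b=\alpha-\beta\in\calk_b$.

Together with \eqref{orth}, this gives
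\begin{equation}\label{deltaorth}
\langle\delta,\alpha_s\rangle=0\quad\mbox{for every $b$-pair $(\alpha,\beta)$ and
every }s\neq b .
\end{equation}

\medskip
\underline{Step 3}: We define $J$ on the vectors of colour $b$ by
$$
J(\alpha_b+z)=\beta_b+z,
$$
where $(\alpha,\beta)$ is a $b$-pair and $z$ is a vector of colour $b$ orthogonal
to $\calk_b$. This rule preserves scalar products, by \eqref{pairs} and because
$\langle\alpha_b,z\rangle=\langle\beta_b,z\rangle$. So it defines a linear
isometry on the space of the vectors $\alpha_b+z$.

This space contains all the vectors of colour $b$. Indeed, a vector of colour $b$
orthogonal to it is the difference $\alpha-\beta$ of a $b$-pair, and \eqref{pairs}
gives $\|\alpha-\beta\|^2=2\langle\alpha-\beta,\alpha_b\rangle=0$.

We obtain an orthogonal matrix $J$ which preserves the colours. It is rational,
since its graph is defined over $\qset$. It fixes $\un$, since $(\un,\un)$ is a
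$b$-pair for every $b$.

\medskip
\underline{Final step}: We check that
$\langle G_x\xi,\xi'\rangle=\langle G_yJ\xi,J\xi'\rangle$. Let $(\alpha,\beta)$ be
a $b$-pair and $(\alpha',\beta')$ a $b'$-pair. Let $z$ and $z'$ have colours $b$
and $b'$ and be orthogonal to $\calk_b$ and $\calk_{b'}$ respectively. By symmetry
there are three cases.

Suppose $\xi=z$ and $\xi'=z'$. Both vectors are orthogonal to $\delta$ by step 2,
so the equality follows from \eqref{defect}.

Suppose $\xi=\alpha_b$ and $\xi'=\alpha'_{b'}$. Applying $p$ and $q$, we get
$$
\langle G_x\alpha_b,\alpha'_{b'}\rangle
=\langle G_x\alpha_{b+1},\alpha'_{b'+1}\rangle,\qquad
\langle G_y\beta_b,\beta'_{b'}\rangle
=\langle G_y\alpha_{b+1},\alpha'_{b'+1}\rangle .
$$
The right-hand sides are equal by \eqref{defect} and \eqref{deltaorth}.

Suppose $\xi=\alpha_b$ and $\xi'=z'$. The vector
$$
\gamma=\sum_s(G_x\alpha_{b+s})_{b'+s}-\sum_s(G_y\beta_{b+s})_{b'+s}
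$$
belongs to $\calk$, because the two sums are fixed by $p$ and $q$ respectively.
For $s\neq0$, we have $\alpha_{b+s}=\beta_{b+s}$. So \eqref{defect} and
\eqref{deltaorth} show that $\gamma_{b'+s}$ is a multiple of $\delta_{b'+s}$, and
hence belongs to $\calk$. It follows that
$\gamma_{b'}=(G_x\alpha_b-G_y\beta_b)_{b'}$ belongs to $\calk_{b'}$. It is
therefore orthogonal to $z'$, as required.
\end{proof}

\begin{proof}[Proof of proposition \ref{twocorners}]
Let $U$ be the endomorphism of $E$ which sends the vector with coordinates $\xi$
in the basis $(u_i)_{i\neq x}$ to the vector with coordinates $J\xi$ in the basis
$(u_i)_{i\neq y}$. By lemma \ref{J}, $U$ is orthogonal. For $t\in\mathbb C$, set
$$
Z(t)=U+t\,(UR_x+R_yU).
$$
Let $\eta=\exp(4\pi\sqrt{-1}/h)$. We have $\eta\neq1$ since $h\geqslant 3$.

We first use the basis $(A_iu_i)_{i\neq x}$, in which $A_xu_x$ has all its
coordinates equal to $-1$. By (a), two numbers $A_i$ of the same colour have a
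rational ratio, so the matrix of $U$ is rational. By (a) and (c), the matrices of
$R_x$ and $R_y$ are $\lambda$ times rational matrices.

Let $w$ be a product of the maps $U,R_x,R_y$, in which $R_x$ and $R_y$ occur $m$
times altogether. Then $\tr w\in\lambda^m\qset$ and $\tr w^{-1}\in\lambda^{-m}\qset$.
These two traces are equal, because $w$ is orthogonal. So either $\tr w=0$, or $h$
divides $2m$, in which case $\eta^m=1$. Consequently
$\tr Z(\eta)^n=\tr Z(1)^n$ for all $n$, and
\begin{equation}\label{twist}
\det(1-sZ(\eta))=\det(1-sZ(1))
\end{equation}
as polynomials in $s$.

We now compute these determinants in the basis $(u_i)_{i\neq x}$. Define
$a\in\rset^S$ by $a(*)=A_x+A_y$ and $a(i)=A_i$ for $i\neq *$. By (b), the matrix
which expresses the basis $(u_i)_{i\neq y}$ in the basis $(u_i)_{i\neq x}$ is
$1-a\varepsilon^T/A_x$. So the matrix of $Z(t)$ is
$$
\bigl(1-a\varepsilon^T/A_x\bigr)B(t),\qquad\mbox{where }B(t)=J+t\,(Jp+qJ).
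$$
By the formula for a perturbation of rank one,
$$
\det(1-sZ(t))=\det(1-sB(t))
\Bigl(1+\frac1{A_x}\sum_{n\geqslant1}s^n\,\varepsilon^TB(t)^na\Bigr).
$$
Let $D$ be the diagonal matrix with entries $\eta^{c(i)}$, $i\in S$. Then
$B(\eta)=DB(1)D^{-1}$ and $\varepsilon^TD=\varepsilon^T$. Thus \eqref{twist} gives
\begin{equation}\label{moments}
\varepsilon^TB(1)^n(a-D^{-1}a)=0\qquad\mbox{for all }n\geqslant1 .
\end{equation}

The matrix $B(1)/3$ is the average of the orthogonal matrices $J$, $Jp$ and $qJ$.
By strict convexity of the norm, a vector fixed by $B(1)/3$ is fixed by each of
them, and hence by $p$ and $q$. By transitivity, it is a multiple of $\un$.
Conversely, $\un$ is fixed by all three. Since $B(1)/3$ is a contraction, the
Ces\`aro means of its powers converge to the orthogonal projection on $\rset\un$.
We deduce from \eqref{moments} that
$$
\sum_{i\in S}\bigl(1-\eta^{-c(i)}\bigr)\,a(i)=0 .
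$$
But the $a(i)$ are positive and $p(*)$ has colour $1$, so the real part of this sum
is positive. This is a contradiction.
\end{proof}

\section{Uniqueness of the recurrent vertex}

We return to the dissection of $T$. Let $v_x$ be a recurrent vertex. It belongs to
a single tile, so it has a single successor $v_{x'}$. The map $x\mapsto x'$ is a
permutation of the indices of the recurrent vertices, and its cycles are the
classes. By \eqref{match}, the tile at $v_x$ provides a bijection and an
orthogonal map
$$
\pi_x:N\setminus\{x\}\to N\setminus\{x'\},\qquad R_xu_i=u_{\pi_x(i)}\quad(i\neq x).
$$
Moreover, $F_I\to F_{\pi_x(I)}$ whenever $x\notin I$.

Let $X$ be a set of indices of recurrent vertices which is stable under
$x\mapsto x'$. Let $\Gamma_X$ be the directed graph on $N$ with an arc from $i$ to
$\pi_x(i)$ for every $x\in X$ and every $i\neq x$. The composition of the maps
$\pi_x,\pi_{x'},\dots$ along the cycle of $x$ is a permutation of
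$N\setminus\{x\}$. So every arc of $\Gamma_X$ lies on a directed cycle, and the
connected components of $\Gamma_X$ are strongly connected.

\begin{lemme}\label{colouring}
If $\sharp X\geqslant2$, then $\Gamma_X$ has a connected component $\Omega$ which
meets $X$ and such that
$$
A_{\pi_x(j)}/A_j\in\lambda^{-1}\qset
\qquad\mbox{for all $x\in X$ and all $j\in\Omega\setminus\{x\}$.}
$$
\end{lemme}

\begin{proof}
Let $Y$ be the union of the components which meet $X$. Call $(I,j)$
\emph{admissible} if $I\subset N\setminus Y$, $j\in Y$, and the faces $F_I$ and
$F_{I\cup\{j\}}$ are both recurrent. The sequence $i_1,\dots,i_d$ of proposition
\ref{flag} omits only one index, so it meets $Y$. If $i_m$ is its first term in
$Y$, then $(\{i_1,\dots,i_{m-1}\},i_m)$ is admissible. Let $\Omega$ be the
component of $i_m$.

Let $(I,j)$ be admissible and let $x\in X$, $x\neq j$. Then $x\notin I\cup\{j\}$,
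so the faces indexed by $\pi_x(I)$ and $\pi_x(I\cup\{j\})$ are successors of $F_I$
and $F_{I\cup\{j\}}$. Hence $(\pi_x(I),\pi_x(j))$ is admissible. By propositions
\ref{volume} and \ref{perron},
$$
\prod_{i\in I}\frac{A_{\pi_x(i)}}{A_i}\in\lambda^{d-\sharp I}\qset,\qquad
\prod_{i\in I\cup\{j\}}\frac{A_{\pi_x(i)}}{A_i}\in\lambda^{d-\sharp I-1}\qset .
$$
Therefore $A_{\pi_x(j)}/A_j\in\lambda^{-1}\qset$. Since $\Omega$ is strongly
connected, every $j\in\Omega$ occurs in an admissible pair.
\end{proof}

\begin{prop}\label{unique}
If $\lambda^2\notin\qset$, then $T$ has only one recurrent vertex.
\end{prop}

\begin{proof}
\underline{Step 1}: We show that $x'=x$ for every recurrent vertex $v_x$.

Suppose that $x'\neq x$. Set $j_0=x'$, and $j_{s+1}=\pi_x(j_s)$ as long as
$j_s\neq x$. As $\pi_x$ is injective and $x'$ is not in its image, the $j_s$ are
distinct and the sequence ends at $j_L=x$ for some $L\geqslant1$. In particular,
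$x$ and $x'$ are connected by arcs of $\pi_x$. The same is true for every element
of the cycle $X$ of $x$, so $X$ lies in one component of $\Gamma_X$. By lemma
\ref{colouring},
\begin{equation}\label{chain}
A_{j_s}/A_{j_0}\in\lambda^{-s}\qset\qquad(0\leqslant s\leqslant L).
\end{equation}

The indices other than $j_0,\dots,j_L$ are permuted by $\pi_x$, so the
corresponding normals span a subspace stable under $R_x$. The quotient of
$\rset^d$ by this subspace has dimension $L$. It is spanned by the images of the
vectors $u_{j_s}=R_x^su_{j_0}$. By \eqref{minkowski}, the characteristic
polynomial of $R_x$ on the quotient is proportional to $\sum_sA_{j_s}t^s$.

Since $R_x$ is orthogonal, the roots of this polynomial are stable under inversion,
with their multiplicities. Its coefficients being positive, we obtain
$A_{j_s}=A_{j_{L-s}}$ for all $s$. By \eqref{chain}, the cases $s=0$ and $s=1$ give
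$\lambda^L\in\qset$ and $\lambda^{L-2}\in\qset$. This contradicts
$\lambda^2\notin\qset$.

\medskip
\underline{Step 2}: Suppose that $v_x$ and $v_y$ are two distinct recurrent
vertices. By step 1, lemma \ref{colouring} applies to $X=\{x,y\}$. Let $\Omega$ be
the component that it provides. We may assume that $x\in\Omega$.

Let $h\geqslant3$ be as in section 4. Since $\Omega$ is connected, we can define
$c:\Omega\to\zset/h\zset$ by $A_i/A_x\in\lambda^{-c(i)}\qset$. The map $\pi_x$
restricts to a permutation $p$ of $\Omega\setminus\{x\}$, and $\pi_y$ restricts to
a permutation $q$ of $\Omega\setminus\{y\}$. Both add $1$ to the colour.

Hence all the colours occur equally often in $\Omega\setminus\{x\}$, and the
colour $0$ occurs once more than the others in $\Omega$. All the colours also occur
equally often in $\Omega\setminus\{y\}$. This forces $y\in\Omega$ and $c(y)=0$.

Let $E$ be the orthogonal complement of the span of the $u_i$, $i\notin\Omega$. It
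is stable under $R_x$ and $R_y$. By \eqref{minkowski}, the orthogonal projections
on $E$ of the $u_i$, $i\in\Omega$, satisfy condition (b) of proposition
\ref{twocorners}. They also satisfy (d), and we have just checked (a) and (c).
This contradicts proposition \ref{twocorners}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
If $\lambda^2$ were irrational, then $T$ would have only one recurrent vertex by
proposition \ref{unique}, and $\lambda^2$ would be rational by corollary
\ref{onevertex}. So $\lambda^2=k^{2/d}$ is rational. As it is an algebraic integer,
it is an integer.
\end{proof}

\section{Remarks}

\subsection{Alcoves}

The methods above determine all the values of $k$ for an alcove, whether or not
the dissection is made along reflecting hyperplanes. The existence part of the
next statement is contained in \cite[Section 4.1]{FT}, and we include a short
proof of it.

\begin{prop}\label{alcoves}
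Let $T$ be an alcove of an irreducible root system $\Delta$ of rank $d\geqslant3$,
and let $k\geqslant2$. Then $T$ is a $k$-reptile if and only if $k=m^d$, or
$\Delta$ is of type $F_4$ and $k=4m^4$, for some positive integer $m$.
\end{prop}

\begin{proof}
In type $F_4$, the long roots are the $\pm e_i\pm e_j$, and the short roots are the
$\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. The symmetric map
$$
\varphi(z_1,z_2,z_3,z_4)=(z_1+z_2,\ z_1-z_2,\ z_3+z_4,\ z_3-z_4)
$$
satisfies $\varphi^2=2$, so it is a similarity of ratio $\sqrt2$. It maps the short
roots onto the long roots, and hence the long roots onto the doubles of the short
roots. It follows that the arrangement of the hyperplanes
$(\alpha,\varphi(z))\in\zset$, $\alpha\in\Delta$, contains the arrangement of the
hyperplanes $(\alpha,z)\in\zset$. So $T$ is a union of simplices congruent to
$T/\sqrt2$, and there are four of them. Cutting each one into $m^4$ pieces gives
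$k=4m^4$.

Conversely, let $T$ be a $k$-reptile with $\lambda$ irrational. Recall that $A_i$
is proportional to $n_i\|\alpha_i\|$. By proposition \ref{perron}, a recurrent facet
and any of its successors have volumes in a ratio belonging to $\lambda^{-1}\qset$.
Hence $\Delta$ is of type $B_d$, $C_d$ or $F_4$, and $\lambda=m\sqrt2$ for some
integer $m$. Moreover, there are at least two recurrent facets.

The special vertices of $T$ are those of smallest solid angle. So one of them,
$v_x$, is recurrent, and $v_{x'}$ is special too. Then $\pi_x$ is an isomorphism
between two copies of the Coxeter graph of $\Delta$. In types $B_d$ and $C_d$ with
$d\geqslant3$, this graph has no nontrivial automorphism, so $\pi_x$ preserves the
lengths of the roots. Thus $A_{\pi_x(i)}/A_i$ is rational for all $i\neq x$. This
is impossible when $F_i$ is recurrent, so $\Delta$ is of type $F_4$.
\end{proof}

Kyn\v cl and Pat\'akov\'a \cite[Problem 2]{KP} ask whether there is an
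$n^2$-reptile simplex of dimension four with $n$ not a square. The alcove of type
$F_4$ is one for every $n=2m^2$.

\subsection{Even dimensions}

For even $d\geqslant4$, it remains to decide which non-square integers $n$ can be
equal to $\lambda^2$. The only examples we know are those of proposition
\ref{alcoves}. Section 3 applies to this case as well. It shows that the dihedral
angles of $T$ are rational multiples of $\pi$, unless $T$ has two recurrent
vertices with incommensurable solid angles. On the other hand, proposition
\ref{unique} cannot be extended to all irrational $\lambda$. The right triangle with
legs $1$ and $2$ is a $5$-reptile, and both of its acute vertices are recurrent.

\end{document}
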